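\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{remarkQuestion}[prop]{Remark and Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
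\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Log canonical thresholds of iterated generic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Miller and Niu proved that a generic determinantal variety and its generic link have equal log canonical thresholds. We prove this equality for every Du Bois variety of codimension $c$ and threshold at most $c-1$, and for all of its iterated generic links. The bound $c-1$ is optimal. For determinantal varieties, all iterated generic links even have the same multiplier ideals in exponents below $c$. For an arbitrary variety we give a necessary and sufficient condition for equality, and for a Gorenstein variety we compute the threshold of the generic link. We answer two questions of Kim, Miller and Niu, one of them in the negative.
\end{abstract}

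\maketitle

\section{Introduction}

The log canonical threshold $\lct(A,X)$ of a subscheme $X$ of codimension $c$ in a smooth complex variety $A$ is a rational number in $(0,c]$, with smaller values indicating worse singularities. Throughout, $A=\Spec R$ is affine and the ideal $I$ of $X$ is unmixed of height $c\ge2$. A generic complete intersection $V$ links $X$ to its generic link $Y$, which lies in a product $A'$ of $A$ with an affine space. Iterating, one obtains the $n$-th generic link $X_n\subset A_n$, where $X_0=X$ and $X_1=Y$. Put $\lambda_n=\lct(A_n,X_n)$. By a theorem of Niu \cite[Prop.~3.7]{Niu14},
\begin{equation}\label{eq:Niu}
\lambda_0\le\lambda_1\le\lambda_2\le\cdots\le c.
\end{equation}

If $\lambda_0=c$, these are all equalities. This covers the ideals studied by Pandey \cite{Pan24}, among them the maximal minors of a generic matrix. Kim, Miller and Niu \cite[Thm.~1]{KMN} proved that $\lambda_1=\lambda_0$ for every generic determinantal variety. We know of no other class with $\lambda_0<c$ for which equality has been established. Our main theorem derives the equality, for all $n$, from the singularities of $X$ alone.

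\begin{theorem}\label{thm:main}
Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ has Du Bois singularities and $\lct(A,X)\le c-1$.
\item[(b)] $X$ has rational singularities, $\lct(A,X)<c$, and some divisor $E$ computing this threshold has discrepancy $k_E\le(c-1)\ord_E I$.
\end{enumerate}
Then $\lct(A_n,X_n)=\lct(A,X)$ for every $n$. Moreover, every subscheme $Z\subset A$ in the linkage class of $X$ satisfies $\lct(A,Z)\le\lct(A,X)$, and no such $Z$ is a complete intersection.
\end{theorem}

In (a), $X$ need not be homogeneous, normal, irreducible or Cohen--Macaulay. Rational singularities, log canonical singularities and unions of coordinate subspaces are all Du Bois. Case (b) contains the theorem of \cite{KMN}, see Remark~\ref{rmk:KMN}. For determinantal varieties we obtain more.

\begin{theorem}\label{thm:det}
Let $X$ be defined by the minors of a fixed size of a generic or generic symmetric matrix, or by the Pfaffians of a fixed size of a generic alternating matrix. Then the multiplier ideals satisfy
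\[
\cJ(A_n,\gamma X_n)=\cJ(A,\gamma X)\cdot\cO_{A_n}\qquad\text{for all $n\ge0$ and $0\le\gamma<c$.}
\]
In particular, $\lambda_n=\lambda_0$ for all $n$.
\end{theorem}

For arbitrary $X$, let $\fb_n\subset R$ be the ideal generated by the coefficients of the equations of $X_n$, viewed as polynomials over $R$. The ideal $\fb_1$ can be read off from the Koszul complex of $I$, see \eqref{eq:link}. Let $X'\subset A'$ be the inverse image of $X$.

\begin{theorem}\label{thm:formula}
For any $X$ the following hold.
\begin{enumerate}
\item[(a)] $\lambda_n=\lambda_0$ if and only if $\lambda_0=c$ or $\lct(\fb_n)=\lambda_0$.
\item[(b)] $\lct(A',Y)=\min\{c,\ \lct(A',X'\cap Y)\}$.
\item[(c)] On a log resolution of $I\fb_1$, let $E_i$ be the prime divisors with $a_i:=\ord_{E_i}I>0$. Put $b_i=\ord_{E_i}\fb_1$ and $k_i=k_{E_i}$. Then
\[
\lct(A',Y)\ \ge\ \min_i\left\{c,\ \frac{k_i+1}{b_i},\ 1+\frac{k_i+1-b_i}{a_i}\right\},
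\]
where the middle term is omitted if $b_i=0$. Equality holds if $\omega_X$ is locally cyclic, for example if $X$ is Gorenstein. In particular, if $X$ is a local complete intersection, then
\[
\lct(A',Y)=\min\{c,\ \lct(A,X)+1\}.
\]
\end{enumerate}
\end{theorem}

The last formula settles \cite[Question~4.5(b)]{KMN}: a complete intersection has $\lambda_1=\lambda_0$ exactly when $\lambda_0=c$. Question 4.5(a) of that paper asks whether $\lambda_1=\lambda_0$ forces $\lambda_n=\lambda_0$ for all $n$. Our last theorem shows that the bound in Theorem~\ref{thm:main}(a) is optimal, that this question has a negative answer, and that the sequence \eqref{eq:Niu} need not even stabilize.

\begin{theorem}\label{thm:examples}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] In every codimension $c\ge2$ there is a variety with rational singularities such that $c-1<\lambda_0<c-1+\epsilon$ and $\lambda_0<\lambda_1$.
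\item[(b)] For every $n\ge1$ there is a normal surface in $\Aff^5$ with $\lambda_0=\cdots=\lambda_n<\lambda_{n+1}$.
\item[(c)] There is an integral Cohen--Macaulay surface in $\Aff^5$ for which the $\lambda_n$ take infinitely many values, all smaller than $\epsilon$.
\end{enumerate}
\end{theorem}

Following \cite{KMN}, we compare the orders of $X$ and of its links along a divisor $E$ that computes the threshold, using the degrees of the generators of a canonical module. A general $X$ has no grading. We supply one by degenerating $A$ along $E$, and the Du Bois condition then gives the required degree bound. An argument of Huneke and Ulrich \cite[Sec.~5]{HU87} carries this bound through all further links.

\section{Preliminaries}

All rings are Noetherian $\CC$-algebras. For a matrix $\varphi$, the ideal of $j\times j$ minors is $I_j(\varphi)$.

\subsection{Linkage and generic linkage}

Let $Q$ be a Gorenstein ring and $K$ an unmixed ideal of height $c$. A \emph{linking sequence} is a sequence $f=f_1,\dots,f_c$ in $K$ generating an ideal of height $c$. If $(f)\ne K$, the \emph{link} $K'=(f):K$ is unmixed of height $c$, and $(f):K'=K$ \cite{PS74}. The \emph{linkage class} of $K$ consists of the ideals reached from $K$ by finitely many links. One calls $K$ \emph{licci} if this class contains a complete intersection.

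Choose generators $g_1,\dots,g_\mu$ of $K$ and regard them as a map $g\colon Q^\mu\to Q$. Let $T$ be a $c\times\mu$ matrix of indeterminates, with rows $t_1,\dots,t_c$. The elements $f_i=g(t_i)$ form a linking sequence in $KQ[T]$ \cite{Hoc73}. The \emph{generic link} is $L_1(K)=(f):KQ[T]$. We set $L_0(K)=K$ and $L_{n+1}(K)=L_1(L_n(K))$. Any two choices of $L_n(K)$ correspond under an isomorphism of $Q$-algebras after adjoining variables, by the proof of \cite[Prop.~2.4]{HU85}. For $K=I$, the ideal $I_V=(f)$ defines $V$, and $L_n(I)$ defines $X_n$.

\begin{definition}
Let $\fb_n(K)\subset Q$ be the ideal generated by the coefficients of the elements of $L_n(K)$, and let $\fb_\infty(K)=\bigcup_n\fb_n(K)$. We write $\fb_n=\fb_n(I)$.
\end{definition}

Thus $\fb_n(K)$ is the smallest ideal of $Q$ whose extension contains $L_n(K)$. It is independent of all choices, and it commutes with localization and with adjoining variables. Since the $g_j$ are the coefficients of the $f_i$, we have $K=\fb_0(K)\subset\fb_1(K)\subset\cdots$.

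We need the following standard description of a link. Let $H^c(g;Q)$ denote Koszul cohomology. Its classes are represented by the maps $\phi\colon\bigwedge^cQ^\mu\to Q$ that vanish on Koszul boundaries, which we call \emph{cocycles}.

\begin{lemma}\label{lem:koszul}
Let $t_1,\dots,t_c\in Q^\mu$ be such that the $f_i=g(t_i)$ form a linking sequence. Then $\phi\mapsto\phi(t_1\wedge\dots\wedge t_c)$ induces an isomorphism $H^c(g;Q)\to((f):K)/(f)$.
\end{lemma}

\begin{proof}
Map $Q^c\oplus Q^\mu$ to $Q^\mu$ by $e_i\mapsto t_i$ on the first summand and by the identity on the second. This induces a map $H^c(g;Q)\to H^c(f,g;Q)$. Replacing $e_i$ by $e_i-t_i$ turns the sequence $f,g$ into $0,g$. Since $H^i(g;Q)=0$ for $i<c$, the map is bijective. The Koszul complex of $f$ resolves $Q/(f)$, so evaluation at $e_1\wedge\dots\wedge e_c$ identifies $H^c(f,g;Q)$ with $H^0(g;Q/(f))=((f):K)/(f)$.
\end{proof}

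Consequently, if $\phi$ runs through cocycles that generate $H^c(g;R)\cong\Ext^c_R(R/I,R)$, then
\begin{equation}\label{eq:link}
I_Y=I_V+\big(\phi(t_1\wedge\dots\wedge t_c)\big)_\phi,\qquad
\fb_1=I+\sum_\phi\operatorname{im}\phi .
\end{equation}

The specialization used in the next proof goes back to \cite[Prop.~2.14]{HU87}. For a related invariant of linkage classes in codimension three, see \cite{GNW24}.

\begin{prop}\label{prop:class}
If $K'$ is a link of $K$, then $\fb_n(K')\subset\fb_{n+1}(K)$ for all $n\ge0$. Hence $\fb_\infty(K)$ depends only on the linkage class of $K$ and contains every member of that class. If $K$ is a complete intersection, then $\fb_1(K)=Q$. If $K$ is licci, then $\fb_\infty(K)=Q$.
\end{prop}

\begin{proof}
Let $\theta\colon P\to P'$ be a surjection of Gorenstein rings, and let $J\subset P$ and $\theta(J)$ be unmixed of height $c$. Consider linking sequences $h$ in $J$ such that $\theta(h)$ is a linking sequence in $\theta(J)$. By Lemma~\ref{lem:koszul}, the equality
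\[
\theta\big((h):J\big)=(\theta(h)):\theta(J)
\]
holds if and only if $\theta$ induces a surjection on the $c$-th Koszul cohomology of a fixed generating set of $J$. So it holds for all such $h$ once it holds for one. In that case, call $\theta$ \emph{compatible} with $J$. If both links are proper ideals, then $\theta$ is also compatible with $(h):J$, because linking back gives $J$ and $\theta(J)$. Compatibility is preserved when the same variables are adjoined to $P$ and $P'$.

Now write $K'=(h):K$, and let $\theta\colon Q[T]\to Q$ be a $Q$-algebra map sending the generic linking sequence to $h$. It is compatible with $KQ[T]$, as one sees by using $h$ itself. Hence it maps $L_1(K)$ onto $K'$. By induction, its extension maps $L_{n+1}(K)$ onto $L_n(K')$, which gives the inclusion. Finally, if $K$ has $c$ generators, then $\det T\in L_1(K)$, so $\fb_1(K)=Q$.
\end{proof}

\subsection{Log canonical thresholds and multiplier ideals}\label{sec:lct}

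General references are \cite{KM98,Laz04}. For a prime divisor $E$ over $A$, write $\ell(E)=k_E+1$ for its log discrepancy. For a nonzero ideal $\fa\subset R$,
\[
\lct(\fa)=\min_E\frac{\ell(E)}{\ord_E\fa},\qquad
\cJ(\fa^\gamma)=\{x\in R\mid \ord_Ex>\gamma\ord_E\fa-\ell(E)\text{ for all }E\},
\]
with $\lct(R)=\infty$. In both formulas it suffices to use the divisors on one log resolution. A divisor attaining the minimum \emph{computes} the threshold. On any log resolution, such a divisor defines a monomial valuation at a stratum of the components that compute the threshold.

The \emph{pull-back} of $E$ to $A\times\Aff^m$ is $E\times\Aff^m$. It has the same log discrepancy as $E$, and the order of a polynomial along it is the least order of a coefficient along $E$. In particular, $X_n$ has order $\ord_E\fb_n$ along the pull-back of $E$.

We recall the resolution of $V$ from \cite[Sec.~3]{Niu14}. Let $\tA\to A$ be a log resolution of $I$, with divisors $E_i$. Locally on $\tA$ we have $I\cO_{\tA}=(s)$, and $\cO_{\tA}^\mu$ has a basis $\varepsilon_1,\dots,\varepsilon_\mu$ with $g(\varepsilon_1)=s$ and $g(\varepsilon_j)=0$ for $j>1$. Write
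\begin{equation}\label{eq:coords}
t_i=z_i\varepsilon_1+t_i',\qquad t_i'\in\langle\varepsilon_2,\dots,\varepsilon_\mu\rangle,
\qquad\text{so that}\quad f_i=sz_i .
\end{equation}
The equations $z_1=\dots=z_c=0$ define a subbundle of $\tA\times\Aff^{c\mu}$. Let $B$ be the blow-up along it, with exceptional divisor $H$.

\begin{lemma}\label{lem:V}
One has $\lct(I_V)=\lambda_0$, and $\cJ(I_V^\gamma)=\cJ(I^\gamma)R[T]$ for $\gamma<c$. If $\lambda_0<c$, then every divisor computing $\lct(I_V)$ is the pull-back of a divisor computing $\lambda_0$.
\end{lemma}

\begin{proof}
The map $B\to A'$ is a log resolution of $I_V$. Its divisors are the pull-backs of the $E_i$, along which $I_V$ has order $\ord_{E_i}I$, together with $H$. We have $\ell(H)=c$ and $\ord_HI_V=1$. Since $\lambda_0\le c$, the first two claims follow. If $\lambda_0<c$, then $H$ does not compute the threshold. A computing divisor is therefore monomial in the pull-backs of the $E_i$ that compute $\lambda_0$, which proves the last claim.
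\end{proof}

Since $I_V\subset I_Y$ and $L_n(I)\subset\fb_n\cO_{A_n}$, we obtain for all $n$ and all $\gamma<c$
\begin{gather}
\lambda_0\le\lambda_1\le\dots\le\lambda_n\le\min\{c,\lct(\fb_n)\},\label{eq:chain}\\
\cJ(I^\gamma)\cO_{A_n}\subset\cJ(L_n(I)^\gamma)\subset\cJ(\fb_n^\gamma)\cO_{A_n}.\label{eq:Jchain}
\end{gather}

\subsection{Order and degree}

Now let $Q$ be graded, with negative and rational degrees allowed, and let $K$ be homogeneous. Put $N(K)=\Ext^c_Q(Q/K,Q)$. Suppose that $K'=(f):K$, where the $f_i$ are homogeneous of degree $d$. The usual isomorphism $\Hom(Q/K,Q/(f))\cong N(K)(-cd)$, applied to both $K$ and $K'$, gives
\begin{equation}\label{eq:degrees}
K'/(f)\cong N(K)(-cd),\qquad N(K')\cong\big(K/(f)\big)(cd).
\end{equation}
The next proposition is the degree argument of Huneke and Ulrich \cite[Sec.~5, Cor.~5.13]{HU87}, in the generality that we need.

\begin{prop}\label{prop:HU}
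Suppose that $K$ is generated in degrees $\ge a$ and $N(K)$ is generated in degrees $\ge-(c-1)a$. Then $\fb_\infty(K)$ lies in the ideal generated by $Q_{\ge a}$.
\end{prop}

\begin{proof}
Choose homogeneous generators $g_j$ of degree $\ge a$, and give the variable $t_{ij}$ the degree $a-\deg g_j\le0$. The generic linking sequence then has degree $a$. By \eqref{eq:degrees}, $L_1(K)$ is generated in degrees $\ge a$, and $N(L_1(K))$ is generated in degrees $\ge-(c-1)a$. By induction, $L_n(K)$ is generated in degrees $\ge a$, in a polynomial ring over $Q$ whose variables all have degree $\le0$. The coefficients of its homogeneous generators therefore have degree $\ge a$.
\end{proof}

\subsection{Summary of the proof of Theorem~\ref{thm:main}}

Let $E$ compute $\lambda_0$. By \eqref{eq:chain} and Proposition~\ref{prop:class}, it is enough to prove $\ord_E\fb_\infty=\ord_EI$. We apply Proposition~\ref{prop:HU} in the extended Rees algebra of $\ord_E$. This algebra is Gorenstein because $E$ computes a threshold. The bound on the degrees of $N$ holds because canonical forms on $X$ have at most logarithmic poles.

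\section{Degeneration along a divisor and comparison of orders}

Fix a divisor $E$ computing $\lambda_0$. Put $a=\ord_EI$ and $\ell=\ell(E)=\lambda_0a$. After shrinking $A$ around the generic point of the center of $E$, we may assume that $\omega_A$ is generated by a form $\eta$. Set
\[
\fa_j=\{x\in R\mid\ord_Ex\ge j\},\qquad
\cR=\bigoplus_{j\in\mathbf Z}\fa_ju^{-j}\subset R[u^{\pm1}],\qquad \deg u=-1,
\]
and let $\cA=\Spec\cR$. The inclusion $R[u]\subset\cR$ gives a morphism $\cA\to A\times\Aff^1$, which is an isomorphism where $u\ne0$. Degenerations of this kind are familiar from the theory of K-stability. We include a proof of the property that we use.

\begin{lemma}\label{lem:Rees}
The algebra $\cR$ is finitely generated and Gorenstein, and $\omega_\cA$ is generated by $\sigma=u^{-\ell}\,\eta\wedge du$.
\end{lemma}

\begin{proof}
Let $\Delta=\frac{\lambda_0}{m}\sum_{i=1}^m\dv(x_i)$, where $m>\lambda_0$ and the $x_i\in I$ are general. Then $(A,\Delta)$ is log canonical and $\ord_E\Delta=\ell$. For small rational $\epsilon>0$, the pair $(A,(1-\epsilon)\Delta)$ is klt, and $E$ has log discrepancy $\epsilon\ell<1$ with respect to it. The divisor $E$ is exceptional because $c\ge2$. By \cite[Cor.~1.4.3]{BCHM}, there is a projective birational morphism $W\to A$, with $W$ being $\QQ$-factorial, whose only exceptional divisor is $E$. The crepant pull-back $(W,\Delta_W)$ of $(A,(1-\epsilon)\Delta)$ is klt, with $\Delta_W\ge0$.

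Choose an effective divisor $D\sim-E$. For small rational $\delta>0$, the pair $(W,\Delta_W+\delta D)$ is klt, and its log canonical divisor is $\QQ$-linearly equivalent to $-\delta E$. Its log canonical algebra over $A$ is finitely generated by \cite[Thm.~1.2]{BCHM}. Hence $\bigoplus_{j\ge0}H^0(W,-jE)=\bigoplus_{j\ge0}\fa_j$ is finitely generated, and so is $\cR$.

Let $v$ be the valuation $v(\sum x_ju^j)=\min_j(\ord_Ex_j+j)$. It is the order along the exceptional divisor of the blow-up of $E\times\{0\}$, and $\eta\wedge du$ has order $k_E+1=\ell$ along that divisor. We have $\cR=\{x\in R[u^{\pm1}]\mid v(x)\ge0\}$ and $u\cR=\{x\in\cR\mid v(x)>0\}$. So $\cA$ is normal, and $u=0$ is a prime divisor on it with valuation $v$. Thus $\sigma$ has no zeros or poles in codimension one, and it generates $\omega_\cA$.

Let $F$ be a divisor over $\cA$ with $e=\ord_Fu>0$. Since $Iu^{-a}\subset\cR$, we have $\ord_FI\ge ae$. The pair $(A\times\Aff^1,I^{\lambda_0}\cdot(u))$ is log canonical, so
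\[
\ord_F(\eta\wedge du)+1\ge\lambda_0\ord_FI+e\ge\ell e+e .
\]
Therefore $\ord_F\sigma\ge e-1\ge0$. As $\cA$ is smooth where $u\neq0$, it has canonical singularities. It is then Cohen--Macaulay \cite[Thm.~5.22]{KM98}, and hence Gorenstein.
\end{proof}

The Du Bois hypothesis enters only through the following known fact; compare \cite{KSS10}.

\begin{lemma}\label{lem:DB}
Let $X$ be Du Bois, with singular locus $\Sigma$. Let $\pi\colon\tX\to X$ be a resolution that is an isomorphism outside $\Sigma$, such that $G=\pi^{-1}(\Sigma)_{\rm red}$ is a simple normal crossing divisor. Then every section of $\omega_X$ pulls back to a section of $\omega_{\tX}(G)$.
\end{lemma}

\begin{proof}
The exact triangle $\underline\Omega^0_X\to\underline\Omega^0_\Sigma\oplus R\pi_*\cO_{\tX}\to R\pi_*\cO_G$ of \cite[Prop.~4.11]{DB81} gives a morphism $R\pi_*\cO_{\tX}(-G)\to\underline\Omega_X^0\simeq\cO_X$ that is the identity outside $\Sigma$. Apply Grothendieck duality and take cohomology in degree $-\dim X$. The result is a map $\omega_X\to\pi_*\omega_{\tX}(G)$ that is the identity outside $\Sigma$.
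\end{proof}

\begin{prop}\label{prop:orders}
Suppose that $X$ is Du Bois and $\ell\le(c-1)a$, or that $X$ has rational singularities, $\lambda_0<c$, and $\ell-1\le(c-1)a$. Then $\ord_E\fb_\infty=a$.
\end{prop}

\begin{proof}
Let $\cI=IR[u^{\pm1}]\cap\cR=\bigoplus_j(I\cap\fa_j)u^{-j}$. This is a radical unmixed ideal of height $c$, and it defines the closure $\cX$ of $X\times(\Aff^1\setminus0)$ in $\cA$. Since $I\subset\fa_a$, an element of $\cI$ of degree $j<a$ is $u^{a-j}$ times an element of $\cI$ of degree $a$. So $\cI$ is generated in degrees $\ge a$.

By Lemma~\ref{lem:Rees}, $\omega_\cX=N(\cI)\otimes\sigma$. This module is torsion-free on $\cX$ and satisfies Serre's condition $S_2$. In particular,
\[
N(\cI)\subset N(\cI)[u^{-1}]=N(I)[u^{\pm1}],
\]
where $N(I)=\Ext^c_R(R/I,R)$ has degree zero. Put $\rho=0$ in the Du Bois case and $\rho=1$ in the rational case. We claim that
\begin{equation}\label{eq:claim}
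u^{\ell-\rho}w\in N(\cI)\qquad\text{for every }w\in N(I).
\end{equation}

Let $\bar w=w\otimes\eta\in\omega_X$, viewed as a top-degree form on the smooth locus of $X$. Where $u\ne0$, the element $u^{\ell-\rho}w\otimes\sigma$ is, up to sign, the form $\xi=u^{-\rho}\,\bar w\wedge du$. We must show that $\xi\in\omega_\cX$. By the $S_2$ condition, it suffices to check this at the codimension one points of $\cX$ where $u=0$. The trace embeds the canonical sheaf of the normalization of $\cX$ into $\omega_\cX$. So it suffices to show that $\ord_F\xi\ge0$ for each prime divisor $F$ of the normalization with $\ord_Fu>0$. The morphism $\cX\to X\times\Aff^1$ is birational on each component. Hence $F$ is a divisor over $\tX\times\Aff^1$, where $\tX$ is a resolution of $X$.

In the Du Bois case, Lemma~\ref{lem:DB} shows that $\bar w\wedge du/u$ has logarithmic poles along the simple normal crossing divisor $G\times\Aff^1+\tX\times\{0\}$. Its order along $F$ is therefore at least $-1$. Multiplying by $u$ gives $\ord_F\xi\ge0$.

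In the rational case $\bar w$ is regular on $\tX$, so $\xi$ has at most a simple pole along the smooth divisor $\tX\times\{0\}$ and no other poles. Then $\ord_F\xi\ge0$ unless $F$ is a component of $\tX\times\{0\}$. Since $\fa_1\subset u\cR$, the image of $F$ in $A$ lies in the center of $E$. This center is an irreducible subset of $X$. It is not a component of $X$, because the threshold at a generic point of $X$ is $c>\lambda_0$. So the exception does not occur, and \eqref{eq:claim} is proved.

A homogeneous element of $N(\cI)$ of degree $-j<-(\ell-\rho)$ has the form $u^jw$, and by \eqref{eq:claim} it is a multiple of an element of degree $-(\ell-\rho)$. Hence $N(\cI)$ is generated in degrees $\ge-(\ell-\rho)\ge-(c-1)a$. By Proposition~\ref{prop:HU}, $\fb_\infty(\cI)$ lies in the ideal generated by $\cR_{\ge a}$. Inverting $u$ gives
\[
\fb_\infty R[u^{\pm1}]=\fb_\infty(\cI)R[u^{\pm1}]\subset\fa_aR[u^{\pm1}].
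\]
Thus $I\subset\fb_\infty\subset\fa_a$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:det}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), let $E$ be any divisor computing $\lambda_0$. In case (b), take the given one. Proposition~\ref{prop:orders} yields $\ord_E\fb_\infty=\ord_EI$, so $\lct(\fb_\infty)=\lambda_0$. Now \eqref{eq:chain} gives $\lambda_n=\lambda_0$ for all $n$. The assertions about the linkage class follow from Proposition~\ref{prop:class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $I$ be generated by the minors or Pfaffians of degree $r$ of a matrix $M$. Blowing up the strict transforms of the rank loci contained in $X$, in order of increasing rank, gives a log resolution of $I$ \cite{Vai84,Tha99,Joh03}. Number its divisors $E_1,\dots,E_r$ so that $\ord_{E_j}I=j$.

Invert a minor or Pfaffian of $M$ of degree $r-j$, chosen principal in the symmetric case, and let $M_j$ be the Schur complement. It is a generic matrix of the same type as $M$, and the localized ring is a polynomial ring in its entries over a smooth algebra. There $I$ is extended from the ideal $K_j\subset\CC[M_j]$ of minors or Pfaffians of degree $j$, and $\ord_{E_j}$ is the order in the entries of $M_j$. So $\ell_j=\ell(E_j)$ is the number of variables in $M_j$, and $c=\ell_1$. A direct calculation gives
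\[
cj-\ell_j=(j-1)\delta_j,
\]
with the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 &\text{size of }M&\text{size of }M_j&\ell_j&\delta_j\\ \hline
\text{generic}&(p+r)\times(q+r)&(p+j)\times(q+j)&(p+j)(q+j)&pq-j\\
\text{symmetric}&p+r&p+j&\binom{p+j+1}{2}&\frac12(p^2+p-j)\\
\text{alternating}&p+2r&p+2j&\binom{p+2j}{2}&\binom p2-2j
\end{array}
\]

Suppose that $\ell_j<cj$, so that $j\ge2$ and $\delta_j>0$. We claim that $\ord_{E_j}\fb_\infty=j$. Let $\alpha$ be the $a$-invariant of $\CC[M_j]/K_j$. The module $N(K_j)$ lives in degrees $\ge-\ell_j-\alpha$. By Proposition~\ref{prop:HU}, the claim holds if $\ell_j+\alpha\le(c-1)j$, that is, if
\[
(j-1)\delta_j-\alpha\ge j .
\]
These rings have rational singularities \cite[Ch.~6]{Wey03}, so $\alpha\le-1$. This suffices when $\delta_j\ge1$. The only other possibility is $\delta_j=\frac12$, in the symmetric case, and then $p\ge2$. Here $\alpha\le-(j-1)(p+j)/2$ by \cite{Bar94,Con94}. So $-\alpha\ge2(j-1)\ge j$, and the claim follows.

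Let $\gamma<c$. The divisors $E_j$ with $\ell_j\ge cj$ impose no condition on $\cJ(I^\gamma)$. Along the others, $I$ and $\fb_n$ have the same order. Hence $\cJ(\fb_n^\gamma)\subset\cJ(I^\gamma)$, and \eqref{eq:Jchain} finishes the proof.
\end{proof}

\begin{remark}\label{rmk:KMN}
If $M$ is generic and $\lambda_0<c$, a divisor $E_j$ computing $\lambda_0$ has $\delta_j\ge1$. Then $k_{E_j}=\ell_j-1\le(c-1)j$, so Theorem~\ref{thm:main}(b) applies.
\end{remark}

\section{Proof of Theorem~\ref{thm:formula}}

\begin{proof}[Proof of (a)]
The condition is sufficient by \eqref{eq:chain}. Conversely, suppose that $\lambda_n=\lambda_0<c$ with $n\ge1$, and let $F$ compute $\lambda_n$. The ideal of the complete intersection linking $X_{n-1}$ to $X_n$ is contained in $L_n(I)$. By Lemma~\ref{lem:V}, its threshold is $\lambda_{n-1}=\lambda_n$. So $F$ computes its threshold too, and the same lemma shows that $F$ is the pull-back of a divisor computing $\lambda_{n-1}$. Repeating this, we find that $F$ is the pull-back of a divisor $E$ over $A$. Therefore
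\[
\lct(\fb_n)\le\frac{\ell(E)}{\ord_E\fb_n}=\frac{\ell(F)}{\ord_FL_n(I)}=\lambda_0 .
\]
The reverse inequality is part of \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\tA\to A$ be a log resolution of $I\fb_1$, and use the blow-up $B$ and the coordinates \eqref{eq:coords}. For $j_1,\dots,j_c>1$, the Koszul boundary of $\varepsilon_1\wedge\varepsilon_{j_1}\wedge\dots\wedge\varepsilon_{j_c}$ is $s\,\varepsilon_{j_1}\wedge\dots\wedge\varepsilon_{j_c}$. So every cocycle $\phi$ vanishes on $\bigwedge^c\langle\varepsilon_2,\dots,\varepsilon_\mu\rangle$.

By symmetry, it suffices to consider the chart of $B$ where $z_1=z$ and $z_i=z\zeta_i$ for $i\ge2$. Put $t_i''=t_i-\zeta_it_1=t_i'-\zeta_it_1'$ for $i\geq 2$. The chart is $U\times\Aff^1_z$, where $U$ is the product of an open subset of $\tA$ with the affine space whose coordinates are the $\zeta_i$ and the entries of $t_1',t_2'',\dots,t_c''$. We have
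\[
\phi(t_1\wedge\dots\wedge t_c)=zD_\phi,\qquad\text{where}\quad
D_\phi=\phi(\varepsilon_1\wedge t_2''\wedge\dots\wedge t_c'')\in\cO(U).
\]
Let $\fc\subset\cO_U$ be generated by $s$ and the $D_\phi$. By \eqref{eq:link}, on this chart
\begin{equation}\label{eq:sandwich}
I_Y\cO_B=z\,\fc\,\cO_B\ \subset\ (I+I_Y)\cO_B\ \subset\ \fc\,\cO_B .
\end{equation}

The relative canonical divisor of $B\to A'$ is $\sum k_iE_i+(c-1)H$, where $H=\{z=0\}$ and the sum runs over all divisors of the resolution. For a divisor $F$ over $U$, let $\ell(F)$ be its log discrepancy with respect to $(U,-\sum k_iE_i)$. Let $\vartheta$ be the minimum of $\ell(F)/\ord_F\fc$ over all $F$ and all charts. Multiplying a log resolution on $U$ by $\Aff^1_z$, we get from \eqref{eq:sandwich}
\begin{equation}\label{eq:theta}
\lct(A',Y)=\min\{c,\vartheta\}\le\lct(A',X'\cap Y)\le\vartheta .
\end{equation}
This proves (b).
\end{proof}

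\begin{proof}[Proof of (c)]
Keep the notation above. Put $\ell_i=k_i+1$ and
\[
\tau=\min_{a_i>0}\left\{\frac{\ell_i}{b_i},\ \frac{\ell_i+a_i-b_i}{a_i}\right\}.
\]
By \eqref{eq:theta}, it suffices to prove that $\vartheta\ge\tau$, with equality when $\omega_X$ is locally cyclic. Write $\fb_1\cO_{\tA}=(\beta)$ locally. By \eqref{eq:link}, this ideal is generated by $s$ and the coefficients of the polynomials $D_\phi$.

Let $F$ be a divisor over $U$, and put $w_i=\ord_FE_i$. Summing over all divisors of the resolution, set $a=\sum a_iw_i$, $b=\sum b_iw_i$ and $l=\sum\ell_iw_i$. Then $b\le a$, $l\ge\tau b$ and $l+a-b\ge\tau a$. By linearity,
\begin{equation}\label{eq:linear}
l+p\ge\tau(b+p)\qquad\text{for }0\le p\le a-b .
\end{equation}
If $a=b$, then $\ell(F)\ge l\ge\tau a\ge\tau\ord_F\fc$.

If $a>b$, choose a closed point of the center of $F$, with image $x\in\tA$. Since $s/\beta$ vanishes at $x$, some $P=D_\phi/\beta$ restricts to a nonzero polynomial on the fiber of $U$ over $x$. This polynomial has degree at most one in each variable. Such a polynomial defines a log canonical divisor: at any point it degenerates to a squarefree monomial, and thresholds are semicontinuous. Apply inversion of adjunction \cite{Kaw07} successively to local coordinates at $x$ that include the equations of the $E_i$. It shows that $(U,\sum E_i+\dv P)$ is log canonical near the fiber. Hence $\ell(F)\ge l+\ord_FP$. With $p=\min\{\ord_FP,\,a-b\}$ we have $\ord_F\fc\le b+p$, so \eqref{eq:linear} gives $\ell(F)\ge\tau\ord_F\fc$. Thus $\vartheta\ge\tau$.

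Suppose now that $\omega_X$ is locally cyclic. Working locally on $A$, we may use a single cocycle, so that $\fc=(s,\beta P)$. Along $E_i$ this ideal has order $b_i$, and so $\vartheta\le\ell_i/b_i$. If $a_i=b_i$, the two terms in $\tau$ coincide. If $a_i>b_i$, then over the generic point of $E_i$ the polynomial $P$ is a nonzero multilinear form in the $c-1\ge1$ vectors $t_2'',\dots,t_c''$. Its zero divisor there is nonempty and reduced. At a generic point of this divisor, take the monomial valuation with weights $1$ on $E_i$ and $a_i-b_i$ on $P$. It has log discrepancy $\ell_i+a_i-b_i$, and $\fc$ has order $a_i$ along it. Hence $\vartheta\le\tau$.

Finally, a local complete intersection has $\fb_1=R$ by Proposition~\ref{prop:class}. Then all $b_i$ vanish, and $\tau=\lambda_0+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}

We use a classical fact about codimension two \cite[Sec.~3]{PS74}. Let $\varphi$ be a $d\times(d+1)$ matrix over a Gorenstein ring, with $I_d(\varphi)$ of height two. If two maximal minors form a linking sequence, the link is $I_{d-1}(\varphi')$, where $\varphi'$ is obtained by deleting the two corresponding columns.

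\begin{proof}[Proof of (a)]
Let $d\ge3$, and let $\varphi$ be a general $d\times(d+1)$ matrix of linear forms in $x_1,\dots,x_{d+2}$. Take
\[
I=I_d(\varphi)+(y_1,\dots,y_{c-2})\subset\CC[x,y].
\]
The maximal minors of a generic $d\times(d+1)$ matrix define a variety with rational singularities and threshold $2$. By Bertini's theorem, the same holds for $I_d(\varphi)$ away from the origin. The ring $\CC[x]/I_d(\varphi)$ is Cohen--Macaulay, with $a$-invariant $(d+1)-(d+2)=-1$. So $X$ has rational singularities by the criterion of Flenner and Watanabe \cite{Fle81,Wat83}.

An ideal generated by forms of degree $e$ in $d+2$ variables has as its threshold the minimum of $(d+2)/e$ and its threshold away from the origin, as one sees by blowing up the origin. Adding the $y_i$ raises a threshold by $c-2$. Hence
\[
\lambda_0=c-2+\frac{d+2}{d}=c-1+\frac2d<c.
\]
Link $I$ by $y_1,\dots,y_{c-2}$ and any two maximal minors. By Proposition~\ref{prop:class}, all these links lie in $\fb_1$, so $\fb_1\supset I_{d-1}(\varphi)+(y)$. Since $I_{d-1}(\varphi)\supset I_d(\varphi)$, we get
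\[
\lct(\fb_1)\ge c-2+\min\Big\{2,\ \frac{d+2}{d-1}\Big\}>\lambda_0 .
\]
Theorem~\ref{thm:formula}(a) gives $\lambda_1>\lambda_0$. It remains to take $d>2/\epsilon$.
\end{proof}

\begin{lemma}\label{lem:delay}
Let $(Q,\fn)$ be a regular local ring and $m\ge1$. Let $K=(h)+I_d(\varphi)$ have height three, where $\varphi$ is a $d\times(d+1)$ matrix, and $h$ and the entries of $\varphi$ lie in $\fn^m$. Then $\fb_{d-1}(K)\subset\fn^m$ and $\fb_d(K)=Q$.
\end{lemma}

\begin{proof}
For $d=1$ the ideal $K$ is a complete intersection, and the claim is clear. Let $d\ge2$. Form $L_1(K)$ using $h$ and the maximal minors, and put $Q'=Q[T]_{\fn Q[T]}$ and $K'=L_1(K)Q'$. The minors of $T$ are units in $Q'$. So row operations turn the generic linking sequence into $h',p_1,p_2$, where $h'\in h+I_d(\varphi)$, and $p_1,p_2$ are combinations of the maximal minors whose coefficient matrix has rank two modulo $\fn Q'$. After column operations on $\varphi$, we may take $p_1,p_2$ to be two of the maximal minors. We have $KQ'=(h')+I_d(\varphi)$. Computing the link in $Q'/(h')$ gives $K'=(h')+I_{d-1}(\varphi')$.

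The inductive hypothesis applies to $K'$, using the transpose of $\varphi'$. Since $\fn^iQ[T]$ is $\fn Q[T]$-primary, we have $\fb_{j+1}(K)\subset\fn^i$ if and only if $\fb_j(K')\subset\fn^iQ'$. Taking $i=m$ and $i=1$ completes the induction.
\end{proof}

\begin{proof}[Proof of (b)]
Let $d=n+1$. Take $I=(h)+I_d(\varphi)\subset\CC[x_1,\dots,x_5]$, where $h$ and the entries of the $d\times(d+1)$ matrix $\varphi$ are general forms of degree $6$. Then $X$ is a Cohen--Macaulay cone over a smooth curve in $\PP^4$, and hence a normal surface. Since $h\in I$, we have $\lambda_0\ge\lct(h)=5/6$. By Lemma~\ref{lem:delay}, $\fb_n\subset(x_1,\dots,x_5)^6$, so $\lambda_n\le5/6$. Thus $\lambda_0=\dots=\lambda_n=5/6$.

By the same lemma, $\fb_{n+1}$ is the unit ideal at the origin. It also contains $h$, which defines a smooth hypersurface away from the origin. So $\lct(\fb_{n+1})\ge1$, and Theorem~\ref{thm:formula}(a) gives $\lambda_{n+1}>\lambda_0$.
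\end{proof}

\begin{proof}[Proof of (c)]
Fix $k\ge4$, and put $d_j=2^{k+1}-2^{k-j}$ for $j\ge-1$. Then $d_{-1}=0$ and
\begin{equation}\label{eq:rec}
3d_{j+1}-3d_j+d_{j-1}=d_{j+1}.
\end{equation}
Let $K_0\subset R=\CC[x_1,\dots,x_5]$ be generated by three general forms of degree $d_0$. For $1\le j\le k$, let $K_j$ be the link of $K_{j-1}$ by three general forms of degree $d_j$ in $K_{j-1}$. For $j>k$, let $K_j$ be the generic link of $K_{j-1}$, with the new variables of degree $d_j-d_{j-1}=2^{k-j}$.

Define $\mu_{-1}=1$, $\mu_0=3$ and $\mu_{j+1}=\mu_{j-1}+3$. By \eqref{eq:degrees}, \eqref{eq:rec} and induction, $K_j$ is generated by $\mu_j$ elements of degree $d_j$, and $N(K_j)$ is generated by $\mu_{j-1}$ elements of degree $d_{j-1}-3d_j$. We use these generators to form the generic links.

Take $I=K_k$. It is licci, hence Cohen--Macaulay. It is also prime, by induction on $j\le k$. Indeed, since $d_j>d_{j-1}$, the three general forms generate $K_{j-1}$ at its generic point, and by Bertini's theorem they cut out an integral curve in $\PP^4\setminus V(K_{j-1})$.

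The ideal $K_{k+n}$ defines $X_n$. Step $j>k$ adds $3\mu_{j-1}\le9j$ variables. So the degrees of all the variables have sum at most
\[
5+\sum_{j>k}9j\,2^{k-j}=9k+23 .
\]
The monomial valuation given by these degrees shows that
\[
\lambda_n\le\frac{9k+23}{d_{k+n}}\le\frac{9k+23}{2^{k+1}-1}<3\qquad\text{for all }n.
\]
This bound is less than $\epsilon$ for large $k$.

Suppose that $\lambda_n=\lambda_m$ for all $n\ge m$. Applying Theorem~\ref{thm:formula}(a) to $X_m$, we find that $\lct(\fb_\infty(L_m(I)))=\lambda_m$ is finite. But $L_m(I)$ is licci, so $\fb_\infty(L_m(I))$ is the unit ideal by Proposition~\ref{prop:class}. This contradiction shows that the nondecreasing sequence $\lambda_n$ takes infinitely many values.
\end{proof}

\begin{remarkQuestion}
Two problems are left open.
\begin{enumerate}
\item[(a)] Proposition~\ref{prop:orders} treats only divisors that compute the threshold, because it relies on Lemma~\ref{lem:Rees}. For Du Bois $X$, does it hold for every divisor with $\ell(E)\le(c-1)\ord_EI$? By \eqref{eq:Jchain}, this would extend Theorem~\ref{thm:det} to all Du Bois varieties in the range $\gamma\le c-1$.
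\item[(b)] The limit of the sequence $\lambda_n$ always exists, but by Theorem~\ref{thm:examples}(c) it need not be attained. Is it always rational?
\end{enumerate}
\end{remarkQuestion}

\end{document}
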